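# No finite set of entropies accounts for the excess heat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near equilibrium, the excess heat in quasi-static operations between steady states obeys an extended Clausius equality. It has been asked whether an effective temperature can carry this equality to arbitrary driving. We show that for driven Brownian particles it cannot, and that no finite number of additional entropies and temperatures can either, because the curvature of the excess heat has infinite rank. For interacting particles in a uniform flow, with or without inertia, we express this curvature exactly through the equilibrium dynamic structure factor. For overdamped motion in a general force field, the rank is infinite in every non-equilibrium steady state. We also prove that the second-order error of the known equality is optimal.

## 1. Introduction

In Carathéodory's construction of thermodynamics [1], quasi-static heat is a one-form on the state space. Every state has neighbours that cannot be reached from it without heat. The form therefore has an integrating factor, which yields both the temperature and the entropy.

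A non-equilibrium steady state exchanges heat persistently. Oono and Paniconi [2] proposed to subtract the steady flux and to use the excess heat

$$Q^{\rm ex}=\int dt\,[J(t)-J_{\rm st}(\alpha(t))]. \tag{1}$$

Here $J$ is the mean heat flux from the bath and $J_{\rm st}(\alpha)$ is its steady value at the parameter $\alpha$. Following Ruelle [3], Komatsu, Nakagawa, Sasa and Tasaki [4] obtained

$$d'Q^{\rm ex}=T\,dS^{\rm sym}+O(f^2), \tag{2}$$

where $f$ is the driving force and $S^{\rm sym}$ is a symmetrized Shannon entropy. Sasa [5] rederived (2) from the Hatano–Sasa relation [6], including systems with momenta. He noted that the renormalized heats that give exact relations far from equilibrium [6–8] are difficult to determine operationally, whereas (1) is measured by calorimetry. He then proposed to look for an effective temperature such that $d{\cal S}=d'Q^{\rm ex}/T^{\rm eff}$.

The bath temperature is known not to serve this purpose. Sagawa and Hayakawa [9], and more recently Beyen, Khodabandehlou and Maes [10], showed that the excess entropy flow of Markov jump processes can have a non-zero curvature. This does not exclude other integrating factors, and Hołyst and co-workers found one for an ideal gas in a heat flow [11]. For a van der Waals gas, described macroscopically, they showed that none exists, but they recovered a fundamental relation by adding a few state variables [12]. A similar repair works for mixtures [13].

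We therefore pose the question in a form that includes all these possibilities. *Is there a finite number $n$, independent of how many parameters are controlled, such that*

$$d'Q^{\rm ex}=dS_0+\sum_{a=1}^{n}T_a\,dS_a \tag{3}$$

*for some state variables $S_0,S_a,T_a$?* Sasa's proposal is the case $n=1$, $S_0=0$.

We answer this question negatively for the Langevin models of [5] and for their interacting many-particle versions, at every non-zero driving. Section 2 defines the model and turns (3) into a condition on the rank of the curvature. In section 3 we calculate the curvature, derive the consequences for entropy, treat general overdamped dynamics, and show that the error in (2) is optimal.

## 2. Question

We consider $N$ particles in a $d$-dimensional periodic box, obeying

$$m\ddot x_i+\gamma\dot x_i=f-\nabla_iW(x)-\nabla u(x_i)+\xi_i. \tag{4}$$

The components of the noise are independent, white and Gaussian, with intensity $2\gamma T$. We set $k_{\rm B}=1$ and $\beta=1/T$. The interaction $W$ is smooth and invariant under a common translation of all particles. The force $f$ is uniform, and $u$ is a smooth periodic one-body potential with zero mean. The overdamped case $m=0$ is included. The choice $N=d=1$ gives the two ring models of [5].

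Write $U=\sum_i u(x_i)$, $H=\sum_i p_i^2/2m+W+U$ and $P=\sum_i p_i$, with the momenta omitted when $m=0$. Let $L$ be the backward generator and $\rho$ the stationary density, and let $\Pi\psi=\langle\psi\rangle$ be the stationary average. We define

$$R=\int_0^\infty dt\,(e^{tL}-\Pi),\qquad -LR=-RL=1-\Pi .$$

By the energy balance [14], the expected heat flux from the bath in a given microscopic state is $j=LH-f\cdot\sum_iLx_i$.

Put $V=-Rj$. After a step from parameters with density $\rho$ to parameters with density $\rho'$, the excess heat (1) is $\int\rho R'j'=\int(\rho'-\rho)V'$. An infinitesimal step thus gives the known expression [9,10,15]

$$\omega\equiv d'Q^{\rm ex}=\int V\,d\rho . \tag{5}$$

We call ${\cal F}=d\omega$ the curvature. For two variations $g_1,g_2$ of the potential,

$${\cal F}(g_1,g_2)=\int(\delta_1V\,\delta_2\rho-\delta_2V\,\delta_1\rho). \tag{6}$$

We need the following regularity properties, with $u$ ranging over any finite-dimensional space.

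- $R$ preserves the class of smooth functions whose derivatives all grow at most polynomially in $p$.
- The form $\omega$ is smooth in $(T,f,u)$ and real analytic in $(f,u)$.
- For a fixed observable $\psi$ in this class,

$$\int\psi\,\delta\rho=\langle\delta L\,R\psi\rangle . \tag{7}$$

For $m=0$ these follow from elliptic theory on a compact space. For $m>0$ we recall the standard argument. The forces are bounded, so $e^{tL}\to\Pi$ exponentially in the norms $\sup|\psi|/(1+|p|^q)$, $q\ge2$ [16]. A change of $(f,u)$ adds a bounded drift in the directions of the noise. By the Girsanov formula and the Schwarz inequality, $e^{tL}$ is then analytic in these parameters in operator norm. Its eigenvalue 1 is simple and isolated, so $\Pi$ and $R=(1-e^L+\Pi)^{-1}\int_0^1dt\,(e^{tL}-\Pi)$ are analytic too [17].

A shift of the initial point can be undone in unit time by a bounded change of drift [18]. The Girsanov formula therefore also bounds every derivative of $e^L\psi$ in terms of the norm of $\psi$. The stochastic flow has bounded derivatives on $[0,1]$, so $R\psi=\int_0^1dt\,(e^{tL}-\Pi)\psi+e^LR\psi$ stays in the class. Finally, the identity $\langle\psi\rangle'-\langle\psi\rangle=\langle(L'-L)R\psi\rangle'$ gives (7) and, by iteration, smoothness.

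If (3) holds with $C^2$ functions, then ${\cal F}=\sum_a dT_a\wedge dS_a$, and hence

$${\rm rank}\,{\cal F}\le 2n. \tag{8}$$

A relation of the form (3) survives restriction to a subfamily of states. To disprove it, we may therefore keep $T$ and $f$ fixed. The rank of ${\cal F}$ on the space of all potentials means the supremum of its ranks on finite-dimensional subspaces.

We can now ask three explicit questions. (i) Is the rank of ${\cal F}$ finite? (ii) Is there a state variable that is at least monotone along quasi-static paths without excess heat? (iii) Can the freedom in (3) reduce the error in (2)?

## 3. Result

### 3.1 curvature in a uniform flow

At $u=0$, the steady state is the equilibrium state moving with velocity $c=f/\gamma$. For a reciprocal lattice vector $k\ne0$, let $n_k=\sum_ie^{ik\cdot x_i}$. The equilibrium intermediate scattering function and dynamic structure factor are

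$$\Gamma(k,t)=\frac1N\langle \bar n_k(0)\,n_k(t)\rangle_{\rm eq},\qquad S_{\rm dyn}(k,\Omega)=\frac1\pi\int_0^\infty dt\,\cos(\Omega t)\,\Gamma(k,t).$$

The function $\Gamma$ is real by time-reversal symmetry.

**Result 1.** *At $u=0$ the curvature couples only Fourier modes with the same $\pm k$. With $\Omega=k\cdot c$, the element ${\cal F}_k={\cal F}(\cos k\cdot x,\ \sin k\cdot x)$ is*

$${\cal F}_k=N\beta\Omega^2\int_0^\infty dt\;t\sin(\Omega t)\,\Gamma(k,t)=-\pi N\beta\Omega^2\,\frac{\partial S_{\rm dyn}}{\partial\Omega}(k,\Omega). \tag{9}$$

*For $m=0$, it is non-zero whenever $k\cdot f\neq0$. For $m>0$, as $|k|\to\infty$ along a fixed direction $\hat k$,*

$${\cal F}_k\to\sqrt{\frac{\pi}{2}}\,N\beta M^3e^{-M^2/2},\qquad M=\sqrt{\frac mT}\;\hat k\cdot c. \tag{10}$$

*Thus ${\cal F}$ has infinite rank for every $f\ne0$, every mass and every interaction.*

We first derive (9). Let $B=c\cdot\sum_i\nabla_i$. The internal forces cancel when (4) is summed over the particles, so

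$$LP+\gamma\sum_iLx_i=Nf-\sum_i\nabla u(x_i).$$

It follows that $j=L(H+c\cdot P)+BU-Nc\cdot f$. Therefore, for any $u$,

$$V=H+c\cdot P-RBU+{\rm const}. \tag{11}$$

Now vary the potential about $u=0$ in a direction $g$, and put $G=\sum_ig(x_i)$. Up to a constant, (11) gives $\delta V=(1-RB)G$.

At $u=0$ we have $L=L_0+B$, where $L_0$ is the equilibrium generator in the variables $(x_i,p_i-mc)$. The operator $B$ commutes with $L_0$ and $R$. The density proportional to $\rho e^{-s\beta G}$ is stationary for $L_0+s\,\delta L$, and differentiating in $s$ gives $\langle\delta L\,\psi\rangle=\beta\langle GL_0\psi\rangle$. Since $\langle G\rangle=0$, (7) becomes

$$\int\psi\,\delta\rho=\beta\langle G(L-B)R\psi\rangle=-\beta\langle G(1+BR)\psi\rangle .$$

Hence $\int\delta_1V\delta_2\rho=-\beta\langle G_2(1-B^2R^2)G_1\rangle$, and

$${\cal F}(g_1,g_2)=\beta\left[\langle G_2B^2R^2G_1\rangle-\langle G_1B^2R^2G_2\rangle\right]. \tag{12}$$

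Translation invariance decouples different $\pm k$. On functions with zero mean, $R^2=\int_0^\infty dt\,t\,e^{tL}$. Moreover, $Bn_k=i\Omega n_k$ and $\langle\bar n_ke^{tL}n_k\rangle=Ne^{i\Omega t}\Gamma(k,t)$. For $G_1={\rm Re}\,n_k$ and $G_2={\rm Im}\,n_k$, the right-hand side of (12) equals $-\beta\,{\rm Im}\langle\bar n_kB^2R^2n_k\rangle$. This is (9).

Next, let $m=0$. Then $L_0$ is self-adjoint, and $\Gamma(k,t)=\int e^{-\lambda t}\sigma_k(d\lambda)$ with a non-zero positive measure $\sigma_k$ on $(0,\infty)$. Thus

$${\cal F}_k=2N\beta\Omega^3\int\frac{\lambda\,\sigma_k(d\lambda)}{(\lambda^2+\Omega^2)^2}, \tag{13}$$

which vanishes only if $\Omega=0$.

Finally, let $m>0$ and $K=|k|$. Substituting $t=s/K$ in (9), we have

$${\cal F}_k=N\beta(\hat k\cdot c)^2\int_0^\infty ds\;s\sin(s\,\hat k\cdot c)\,\Gamma(k,s/K).$$

In equilibrium, $k\cdot[x_i(s/K)-x_i(0)]\to s\,\hat k\cdot p_i(0)/m$ almost surely, and the initial momenta are independent of the initial positions. The terms of $\Gamma$ that involve two different particles vanish in the limit by the Riemann–Lebesgue lemma. Hence $\Gamma(k,s/K)\to e^{-Ts^2/2m}$.

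To pass to the limit inside the integral, we separate the centre of mass. Its displacement depends only on $P(0)$ and the summed noise. It is therefore Gaussian and independent of the initial positions and of the relative motion. Factoring out its characteristic function gives

$$|\Gamma(k,t)|\le N\exp\left[-\frac{K^2Tm}{N\gamma^2}\,\varphi\!\left(\frac{\gamma t}m\right)\right],\qquad \varphi(t)=t-1+e^{-t}\ge\frac{\min(t,t^2)}{e}. \tag{14}$$

For large $K$, this bounds $|\Gamma(k,s/K)|$ by $Ne^{-C\min(s,s^2)}$ with $C>0$ independent of $K$. Dominated convergence yields (10), which completes the proof.

In the overdamped case the effect is extensive. For $W=\sum_{i<j}w(x_i-x_j)$, put $\kappa=(4/N)\sum_{i<j}\langle\|\nabla^2w(x_i-x_j)\|\rangle$. Then

$$\frac{|{\cal F}_k|}{N}\ge\frac{2|k|^2|k\cdot f|^3}{(|k\cdot f|+T|k|^2+\kappa)^4}. \tag{15}$$

To see this, let $D=T/\gamma$. Integration by parts gives the sum rules

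$$\int\lambda\,d\sigma_k=D|k|^2,\qquad \int\lambda^2d\sigma_k=\frac{D^2}N\left\langle|\nabla^2n_k|^2+\beta\,\nabla\bar n_k\cdot\nabla^2W\,\nabla n_k\right\rangle\le D^2|k|^2(|k|^2+\beta\kappa).$$

In (13), use $(\lambda^2+\Omega^2)^{-2}\ge(\lambda+|\Omega|)^{-4}$ and apply Jensen's inequality to the probability measure $\lambda\,d\sigma_k/D|k|^2$. This gives (15). For a finite-range interaction at fixed density, $\kappa$ is bounded in $N$ whenever the pair correlation function is.

### 3.2 absence of an entropy

Fix $T$ and $f\neq0$. We call the pair $(\cos k\cdot x,\sin k\cdot x)$ active if ${\cal F}_k\ne0$. By Result 1, there are infinitely many active pairs.

**Result 2.** *Let $E$ be any finite-dimensional linear space of smooth potentials that contains $r$ active pairs.*

*(a) If $n<r$, relation (3) holds on no open subset of $E$. In particular, for $r\ge2$ there is no integrating factor on any open subset of $E$.*

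*(b) If $r\ge2$, there is an open dense set of states in $E$ from each of which a whole neighbourhood can be reached by quasi-static paths with $d'Q^{\rm ex}=0$. Every continuous function on $E$ that never decreases along such paths is constant.*

Every smooth potential belongs to such a space, so the result is not limited to weak potentials.

For the proof, let ${\rm Pf}(u)$ be the Pfaffian of ${\cal F}$ at $u$, restricted to the $2r$ active directions. It is analytic on $E$, and $|{\rm Pf}(0)|=\prod|{\cal F}_k|\ne0$. The rank is thus at least $2r$ on an open dense set. For $n<r$ this contradicts (8), proving (a).

Since $d\omega$ does not vanish identically, neither does $\omega$. The zero set $Z$ of the analytic function $|\omega|^2{\rm Pf}^2$ is therefore nowhere dense. Outside $Z$, the kernel of $\omega$ is a hyperplane. Restriction to a hyperplane lowers the rank of ${\cal F}$ by at most two, so there are vector fields $X,Y$ in the kernel with

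$$\omega([X,Y])=-{\cal F}(X,Y)\ne0 .$$

The kernel and its brackets thus span the tangent space. By the Chow–Rashevskii theorem [19], any two points of a connected component of $E\setminus Z$ are joined by a piecewise smooth path on which $\omega=0$.

These paths can be traversed in both directions, so a monotone function is locally constant outside $Z$. Any line through a point outside $Z$ meets $Z$ in a discrete set. A continuous monotone function is therefore constant on every such line, and hence on $E$. This proves (b).

The count in (a) is sharp. On the span of the $r$ pairs, ${\cal F}$ is non-degenerate near $u=0$, and Darboux's theorem gives (3) there with $n=r$. The excess heat needs as many terms as an arbitrary one-form with non-degenerate derivative.

If the temperature is varied too, a single sinusoidal potential already excludes $T^{\rm eff}$. Take $u=\nu_1\cos k\cdot x+\nu_2\sin k\cdot x$ with an active $k$. At $u=0$, the function $V=H+c\cdot P$ is translation invariant, so $\omega=C_{\rm eq}\,dT$, where $C_{\rm eq}$ is the equilibrium heat capacity. Hence, at these states,

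$$\omega\wedge d\omega=C_{\rm eq}\,{\cal F}_k\;dT\wedge d\nu_1\wedge d\nu_2 . \tag{16}$$

An integrating factor would force $\omega\wedge d\omega=0$. But $C_{\rm eq}>0$ unless $m=0$ and $W$ is constant. Three parameters is the minimum for such an example, since a non-vanishing one-form in two variables always has a local integrating factor.

### 3.3 general overdamped systems

Without inertia, we can remove both the uniformity of the force and the exceptional set of potentials. Let the configuration space be a closed connected Riemannian manifold, and let

$$L=T\Delta+F\cdot\nabla$$

with an arbitrary smooth force $F$. The friction is absorbed into the unit of time, which does not affect $\omega$. An operation now changes $F$ by $-\nabla g$, where $g$ is any smooth function of the configuration.

**Result 3.** *If $F$ is a gradient, ${\cal F}=0$. Otherwise ${\cal F}$ has infinite rank.*

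Thus (3) fails near every non-equilibrium steady state of this class.

The proof starts from the irreversible force $b=F-T\nabla\log\rho$ of [5,6]. It satisfies $\nabla\cdot(\rho b)=0$, and it vanishes identically exactly when $F$ is a gradient. The heat flux is

$$j=-(|F|^2+T\nabla\cdot F)=-|b|^2-TL\log\rho .$$

With $S$ the Shannon entropy, (5) becomes

$$\omega=T\,dS+\int h\,d\rho,\qquad h=R|b|^2. \tag{17}$$

When $F$ is a gradient, it remains one under the operations. Then $h=0$, and ${\cal F}=0$ at fixed $T$.

For the other case, we work with the inner product $(\cdot,\cdot)$ of $L^2(\rho)$ and define

$$A=-\rho^{-1}\nabla\cdot\rho\nabla,\qquad B=b\cdot\nabla,\qquad {\cal M}=TA+B .$$

The operator $A$ is self-adjoint, $B$ is skew-adjoint, and $-L=TA-B={\cal M}^*$. Both $A$ and ${\cal M}$ are elliptic, and both are invertible on smooth functions with zero mean.

Write $\delta\rho=\rho\eta$. The linearized stationarity condition is ${\cal M}\eta=-Ag$. It gives

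$$g=-(T+A^{-1}B)\eta,\qquad \delta b=-\nabla(g+T\eta)=\nabla A^{-1}B\eta ,$$

where $g$ is taken modulo constants. Varying $-Lh=|b|^2-\langle|b|^2\rangle$, we find

$${\cal M}^*\delta h=-\nabla h\cdot\nabla g+2BA^{-1}B\eta+{\rm const}.$$

We label variations by the zero-mean function $y={\cal M}^{-1}\eta$, which is in one-to-one linear correspondence with $g$. Then $\int\delta_1h\,\delta_2\rho=(y_2,{\cal K}y_1)$, where

$${\cal K}=\left[(\nabla h\cdot\nabla)(T+A^{-1}B)+2Y\right]{\cal M},\qquad Y=BA^{-1}B. \tag{18}$$

The curvature is therefore ${\cal F}=(y_2,({\cal K}-{\cal K}^*)y_1)$.

We now use the calculus of pseudodifferential operators [20]. The operator $A^{-1}$ has order $-2$, and the projection onto constants has a smooth kernel. If ${\cal F}$ had finite rank, the skew-adjoint operator ${\cal K}-{\cal K}^*$ would have a smooth kernel, and its symbol would vanish to all orders. We show that this is impossible. Below, $k$ denotes the covector variable of the symbols.

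If $h$ is not constant, ${\cal K}-{\cal K}^*$ has order three. Its principal symbol is

$$2iT^2|k|^2\,k\cdot\nabla h, \tag{19}$$

which does not vanish identically.

If $h$ is constant, then $|b|^2=\langle|b|^2\rangle>0$ everywhere. Since $Y$ is self-adjoint,

$${\cal K}-{\cal K}^*=2T[Y,A]+2(YB+BY).$$

This operator has order one. The principal symbol of $Y$ is $-(b\cdot k)^2/|k|^2$. The principal symbol of $[Y,A]$ is a multiple of the derivative of this function along the geodesic flow, so it contains the factor $k\cdot\nabla_kb$, where $\nabla_k$ is the covariant derivative along $k$. At $k=b$ this factor is $b\cdot\nabla|b|^2/2=0$. The remaining term has the symbol $-4i|b|^4\neq0$ at $k=b$. This completes the proof.

### 3.4 optimality near equilibrium

We return to the ring models, $N=d=1$, at fixed $T$. By (2) and analyticity,

$${\cal F}=f^2{\cal F}^{(2)}+O(f^3).$$

Equation (9) is of order $f^3$, so Result 1 leaves open whether (3) could improve (2) by one order. It cannot.

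**Result 4.** *For every $m\ge0$ and every $n$, there is a finite-dimensional space $E_n$ of potentials with the following property. Let $E\supset E_n$ be finite-dimensional, and let $u\in E$ lie outside a certain nowhere dense analytic subset. Then no $C^2$ functions $S_0,S_a,T_a$ on $E$ near $u$, however they depend on $f$, make the remainder*

$$\zeta=\omega-dS_0-\sum_{a=1}^nT_a\,dS_a$$

*and its first derivatives $o(f^2)$ at $u$ as $f\to0$.*

If such functions existed, the forms $f^{-2}({\cal F}-d\zeta)$ would have rank at most $2n$ and converge to ${\cal F}^{(2)}$. The rank cannot increase in a limit. By the Pfaffian argument of section 3.2, it therefore suffices to find one potential at which ${\rm rank}\,{\cal F}^{(2)}>2n$.

For $m=0$, any non-constant potential will do. On the ring, $\rho b$ is constant in space and $\oint b\,dx=\oint f\,dx$. To first order in $f$, the force $b$ is thus proportional to $fe^{\beta u}$. The coefficient $h^{(2)}$ of $f^2$ in $h$ is then not constant. The coefficient of $f^2$ in ${\cal K}-{\cal K}^*$ has the principal symbol (19) with $h^{(2)}$ in place of $h$, so ${\cal F}^{(2)}$ has infinite rank.

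For $m>0$, choose units with $m=\gamma=T=1$, so that $L=p\partial_x+(f-u'-p)\partial_p+\partial_p^2$. We work with trigonometric polynomials $u$ and proceed in three steps.

*Excess heat of a translation.* Let $v=\langle p\rangle=f-\langle u'\rangle$ be the mean velocity, and put $\chi=Rp$. Then $V=H+f\chi+{\rm const}$. For the translation $\delta u=-u'$ we have $\delta\rho=-\partial_x\rho$, and so

$$\omega(-u')=\langle u'\rangle+f\langle\partial_x\chi\rangle .$$

Apply $\partial_p$ to $-L\chi=p-v$, use $[\partial_p,L]=\partial_x-\partial_p$, and average. This gives $\langle\partial_x\chi\rangle=\langle\partial_p\chi\rangle-1$. By (7), $\langle\partial_p\chi\rangle=\partial_fv$. Thus

$$\omega(-u')=f\,\partial_fv-v . \tag{20}$$

The excess heat of a slow translation measures the deviation from Ohm's law. Since $\omega$ is invariant under translations, Cartan's formula gives

$${\cal F}(u',g)=\delta_g(f\,\partial_fv-v). \tag{21}$$

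The form ${\cal F}^{(2)}$ vanishes at $u=0$ by (9). Let ${\cal C}(u;\cdot,\cdot)$ be its part linear in $u$. Let $f^2\mu(u)$ be the term of $v$ that is quadratic in $f$ and cubic in $u$. Setting $g=u$ in (21), we obtain

$${\cal C}(u;u',u)=3\mu(u). \tag{22}$$

*A non-zero rectification coefficient.* We claim that $\mu(u_K)>0$ for $u_K=\cos Kx+\sin2Kx$ and all sufficiently large wave numbers $K$.

By iterating (7), the cubic term of $v$ is $-\langle u'\partial_pR\,u'\partial_pR\,u'\rangle$, with $R$ and the average taken at $u=0$. At $u=0$, direct differentiation verifies

$$e^{tL}e^{ikx+isp}=\exp\left[ikx+is(t)p+\int_0^tdt'\,\big(ifs(t')-s(t')^2\big)\right],\qquad s(t)=k+(s-k)e^{-t},$$

and $p$ is Gaussian with mean $f$ and variance 1. Write $u'=\sum_kq_ke^{ikx}$. The cubic term is then

$$\sum_{k,k'}q_k\,q_{k'-k}\,q_{-k'}\int_0^\infty\!\!\int_0^\infty dt_1dt_2\;s_1s_2\,e^{if\theta-\Lambda},$$

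where, with $a_i=1-e^{-t_i}$ and $\varphi$ as in (14),

$$s_1=ka_1,\qquad s_2=k'a_2+ka_1e^{-t_2},\qquad\theta=kt_1+k't_2,$$

$$\Lambda=k^2\varphi(t_1)+k'^2\varphi(t_2)+kk'a_1a_2 .$$

Define $I(k,k')=\iint s_1s_2\,\theta^2e^{-\Lambda}$, which is unchanged when both arguments change sign. For $u_K$ we have $q_{\pm K}=\pm iK/2$ and $q_{\pm2K}=K$. Collecting the coefficient of $f^2$, we find

$$\mu(u_K)=\frac{K^3}4\left[I(K,2K)+I(2K,K)+I(K,-K)\right]. \tag{23}$$

The first two integrals have positive integrands. In the third, use $\partial_{t_2}\Lambda=k's_2$ to integrate by parts in $t_2$. Integrate the boundary term by parts in $t_1$, and symmetrize the rest in $t_1,t_2$. The outcome is

$$I(K,-K)=K^2\iint dt_1dt_2\,(a_1-a_2)(t_1-t_2)\,e^{-\Lambda}-2\int_0^\infty dt\;t\,e^{-K^2\varphi(t)}. \tag{24}$$

The last term is $O(K^{-2})$ by the bound on $\varphi$ in (14). The first integrand is non-negative, and in this case

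$$\Lambda=K^2\left[\sum_{i=1,2}\int_0^{t_i}dt\,(1-e^{-t})^2+\frac{(a_1-a_2)^2}2\right]\le K^2\left[\frac{t_1^3+t_2^3}3+\frac{(t_1-t_2)^2}2\right].$$

Take $K\ge8$ and restrict the integral to the strip $0\le t_2\le K^{-2/3}$, $1/K\le t_1-t_2\le2/K$. Its area is $K^{-5/3}$. On it, $t_1\le2K^{-2/3}\le1/2$, so $\Lambda\le5$ and $a_1-a_2\ge e^{-1/2}(t_1-t_2)$. The first term of (24) is thus at least $e^{-11/2}K^{-5/3}$. It dominates for large $K$, which proves the claim.

*Superposition.* Take a large wave number $K_0$ allowed on the ring, and put

$$K_l=5^lK_0,\qquad u=\sum_{l=0}^nu_{K_l}.$$

Let $E^{(l)}$ be spanned by the four real modes with wave numbers $K_l$ and $2K_l$. By translation invariance, ${\cal C}$ couples only three wave numbers whose sum is zero. Among the numbers $\pm K_l,\pm2K_l$, such a triple must have a common $l$.

Hence ${\cal C}(u;\cdot,\cdot)$ is block diagonal on $\bigoplus_lE^{(l)}$, with blocks ${\cal C}(u_{K_l};\cdot,\cdot)$. Each block is antisymmetric, and it is non-zero by (22) and the claim. The total rank is at least $2n+2$. At the potential $su$ we have ${\cal F}^{(2)}=s\,{\cal C}(u;\cdot,\cdot)+O(s^2)$, so ${\cal F}^{(2)}$ has rank at least $2n+2$ for small $s\ne0$. This proves Result 4.

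## 4. Concluding remarks

All three questions of section 2 have negative answers. The rank of the curvature is infinite, no non-constant continuous entropy orders the states by excess heat, and the error in (2) cannot be reduced. The integrating factor proposed in [5] therefore does not exist for the models studied there once the shape of the potential can be varied. Adding state variables, as was done for heat-conducting gases [12,13], does not close either: in Result 2, each further active Fourier mode requires one more pair of variables.

The results differ in scope. With inertia, or with one-body control of interacting particles, we treated a uniform driving force and allowed an exceptional set of potentials. Result 3 has no exceptions, but it requires overdamped motion and control of the full configurational potential. The bound (15), which is uniform in $N$, concerns the overdamped uniform flow, and Result 4 concerns a single particle. Special families of operations may still have an integrating factor.

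The relations of [6–8] use other renormalized heats and are unaffected. Result 2(b) does bear on the approach of Lieb and Yngvason [21], which builds entropy from adiabatic accessibility. For the systems considered here, a non-trivial continuous entropy cannot be obtained if every quasi-static process without excess heat counts as adiabatic.

The obstruction is itself an observable. Equation (9) predicts the excess heat of a small cycle of a sinusoidal potential, at any driving, from an equilibrium scattering measurement. It could be tested with colloids flowing through a slowly modulated optical lattice.

## References

[1] C. Carathéodory, Math. Ann. **67**, 355 (1909).

[2] Y. Oono and M. Paniconi, Prog. Theor. Phys. Suppl. **130**, 29 (1998).

[3] D. Ruelle, Proc. Natl. Acad. Sci. USA **100**, 3054 (2003).

[4] T. S. Komatsu, N. Nakagawa, S. Sasa and H. Tasaki, Phys. Rev. Lett. **100**, 230602 (2008); J. Stat. Phys. **142**, 127 (2011); arXiv:1405.0697.

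[5] S. Sasa, *Possible extended forms of thermodynamic entropy*, J. Stat. Mech. (2014) P01004.

[6] T. Hatano and S. Sasa, Phys. Rev. Lett. **86**, 3463 (2001).

[7] C. Maes and K. Netočný, J. Stat. Phys. **154**, 188 (2014).

[8] L. Bertini, D. Gabrielli, G. Jona-Lasinio and C. Landim, Phys. Rev. Lett. **110**, 020601 (2013).

[9] T. Sagawa and H. Hayakawa, Phys. Rev. E **84**, 051110 (2011).

[10] A. Beyen, F. Khodabandehlou and C. Maes, *Quasistatic response for nonequilibrium processes: evaluating the Berry potential and curvature*, arXiv:2512.01654.

[11] R. Hołyst et al., *Thermodynamics of stationary states of the ideal gas in a heat flow*, arXiv:2111.13095.

[12] R. Hołyst et al., *Steady thermodynamic fundamental relation for the interacting system in a heat flow*, arXiv:2301.12732.

[13] A. Maciołek et al., *Parameters of state in the global thermodynamics of binary ideal gas mixtures in a stationary heat flow*, arXiv:2311.10094.

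[14] K. Sekimoto, J. Phys. Soc. Jpn. **66**, 1234 (1997).

[15] E. Boksenbojm, C. Maes, K. Netočný and J. Pešek, Europhys. Lett. **96**, 40001 (2011).

[16] J. C. Mattingly, A. M. Stuart and D. J. Higham, Stoch. Proc. Appl. **101**, 185 (2002); A. Iacobucci, S. Olla and G. Stoltz, arXiv:1702.03685.

[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), chapter VII.

[18] A. Guillin and F.-Y. Wang, J. Differential Equations **253**, 20 (2012).

[19] R. Montgomery, *A Tour of Subriemannian Geometries, Their Geodesics and Applications* (American Mathematical Society, 2002), chapter 2.

[20] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory* (Springer, 2001), chapter I.

[21] E. H. Lieb and J. Yngvason, Proc. R. Soc. A **469**, 20130408 (2013).
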